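\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmm}{Theorem}
\newtheorem*{mydef}{Definition}
\newtheorem*{KT}{Karatsuba's estimate}
\newtheorem*{IK}{The Ingham--Karamata theorem}
\newtheorem*{ZE}{The zero estimate}
\numberwithin{equation}{section}
\newcommand{\hE}{\widehat{\mathcal{E}}_{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title[Exact tails and large deviations of the error term]{Exact tails and large deviations of the error term in the lattice point counting problem for $3$-dimensional Cygan--Kor\'anyi balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gath showed that the normalized lattice point error term for $3$-dimensional Cygan--Kor\'anyi balls has a limiting density, and bounded its decay. We find the asymptotic behavior of this density and of all its derivatives. The logarithm of the density is asymptotic to $-A_{+}\alpha^{-\log 2}e^{\sqrt2\alpha}$ on the right and to $-A_{-}|\alpha|^{-\log 2}e^{|\alpha|/\sqrt2}$ on the left. We also prove doubly exponential upper and lower bounds for the tails of the error term itself up to height $c\log\log X$, so that the unnormalized error is $\Omega_{\pm}(x^{2}\log\log x)$. Finally, we show that the limit law holds on all intervals whose length tends to infinity, and we determine exactly which monotone growth conditions on test functions are then admissible.
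\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}
\subsection{Introduction}
For $x>0$ put
\[
N_{1}(x)=\big|\big\{(a,b,w)\in\mathbb{Z}^{3}:(a^{2}+b^{2})^{2}+w^{2}\leq x^{4}\big\}\big|.
\]
This counts the integer points in the Cygan--Kor\'anyi ball of radius $x$ in the first Heisenberg group. The ball has volume $\pi^{2}x^{4}/2$.
\begin{mydef}
Set $\mathcal{E}_{1}(x)=N_{1}(x)-\pi^{2}x^{4}/2$ and $\hE(x)=\mathcal{E}_{1}(x)/x^{2}$.
\end{mydef}
\noindent
Garg, Nevo and Taylor \cite{GNT} proved that $\mathcal{E}_{1}(x)\ll x^{2}\log x$, and Gath \cite{G1} proved that $\mathcal{E}_{1}(x)=\Omega_{\pm}(x^{2})$. A recent account of the problem in all dimensions can be found in \cite{MY}. Our starting point is the following result, obtained by Gath with a method of Heath-Brown \cite{HB}.
\begin{thmm}[\cite{G2}, Theorem 1]
There is a probability density $\mathcal{P}_{1}$ for which
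\begin{equation}\label{eq:G1}
\lim_{X\to\infty}\frac1X\int_{X}^{2X}\mathcal{F}\big(\hE(x)\big)\,dx=\int_{-\infty}^{\infty}\mathcal{F}(\alpha)\mathcal{P}_{1}(\alpha)\,d\alpha
\end{equation}
whenever $\mathcal{F}$ is piecewise continuous and grows at most polynomially. For some $\rho>0$, every $j\geq0$ and all large $|\alpha|$,
\begin{equation}\label{eq:G2}
\big|\mathcal{P}_{1}^{(j)}(\alpha)\big|\leq\exp\Big(-\frac{\pi}{2}|\alpha|e^{\rho|\alpha|}\Big).
\end{equation}
\end{thmm}
\noindent
No lower bound is given in \cite{G2}, and a remark there leaves open whether $\mathcal{P}_{1}$ is supported on the whole line. We shall replace \eqref{eq:G2} by an asymptotic formula, transfer it to $\hE$ uniformly in $X$, and extend \eqref{eq:G1} to short intervals and to much larger test functions.

The closest work on such questions concerns the divisor and circle problems. Lau \cite{Lau} found the order of magnitude of the logarithms of the limiting tails. Lamzouri \cite{La1} showed that the error terms on $[X,2X]$ obey the same bounds, in a range where the probabilities exceed $1/\log X$. That range is limited by the known lower bounds for a combination of $n$ square roots, which are doubly exponentially small in $n$ (see \cite{AFIT}). We reach probabilities as small as $\exp(-(\log X)^{c})$ by showing that only a few independent combinations can be very small at the same time.

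\subsection{Statement of the main results}
Throughout, $\kappa_{+}=1/\sqrt2$ and $\kappa_{-}=\sqrt2$.
\begin{thm}\label{T1}
The density $\mathcal{P}_{1}$ is strictly positive on $\mathbb{R}$ and extends holomorphically to a horizontal strip about $\mathbb{R}$. For each fixed $j\geq0$, as $\alpha\to+\infty$,
\begin{equation}\label{eq:T1}
(\mp1)^{j}\mathcal{P}_{1}^{(j)}(\pm\alpha)=\exp\Big(-\big(A_{\pm}+o(1)\big)\,\alpha^{-\log2}\,e^{\alpha/\kappa_{\pm}}\Big),
\end{equation}
where the constants $A_{\pm}>0$ are given by \eqref{eq:A}. The tail $\int_{\alpha}^{\infty}\mathcal{P}_{1}(\pm u)\,du$ is also given by the right side of \eqref{eq:T1}.
\end{thm}
\noindent
\textbf{Remark.} Thus \eqref{eq:G2} holds if and only if $\rho<1/\sqrt2$. Proposition \ref{P2} gives a saddle point formula for $\mathcal{P}_{1}^{(j)}$ itself, with exponentially small relative error.

\medskip\noindent
For an interval $I$, let $\PP_{I}$ be the normalized Lebesgue measure on $I$.
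\begin{thm}\label{T2}
There are absolute constants $c,V_{0}>0$ with the following property. If $I=[X,X+H]$ with $X\geq H$, and $V_{0}\leq V\leq c\log\log H$, then
\begin{equation}\label{eq:T2}
\log\log\frac{1}{\PP_{I}(\pm\hE>V)}=\frac{V}{\kappa_{\pm}}-\log2\cdot\log V+\log A_{\pm}+o(1)+O\Big(\frac{V^{2}}{\log\log H}\Big),
\end{equation}
where $o(1)$ tends to $0$ as $V\to\infty$, uniformly in $X$ and $H$. In particular, for all large $X$ and both signs,
\[
\sup_{X\leq x\leq2X}\pm\mathcal{E}_{1}(x)\gg X^{2}\log\log X.
\]
\end{thm}
\noindent
\textbf{Remark.} The range of $V$ is best possible up to the value of $c$. In \S7 we exhibit intervals on which the left side of \eqref{eq:T2} is at most $\log(\log H+O(V))$.

\begin{thm}\label{T3}
\textup{(I)} Let $\mathcal{G}:\mathbb{R}\to[1,\infty)$ be continuous, with $\mathcal{G}(\alpha)$ and $\mathcal{G}(-\alpha)$ non-decreasing for $\alpha\geq0$. Suppose that
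\begin{equation}\label{eq:crit}
\int_{0}^{\infty}\mathcal{G}(\pm\alpha)e^{-\alpha/(2\kappa_{\pm})}\,d\alpha<\infty\qquad\text{for both signs.}
\end{equation}
Then for every piecewise continuous $\mathcal{F}$ with $|\mathcal{F}|\ll\mathcal{G}$ we have, uniformly in $X\geq H$,
\begin{equation}\label{eq:T3}
\lim_{H\to\infty}\frac1H\int_{X}^{X+H}\mathcal{F}\big(\hE(x)\big)\,dx=\int_{-\infty}^{\infty}\mathcal{F}(\alpha)\mathcal{P}_{1}(\alpha)\,d\alpha .
\end{equation}
If \eqref{eq:crit} fails, then $\limsup_{X\to\infty}\int_{X}^{X+1}\mathcal{G}(\hE(x))\,dx=\infty$, so this conclusion fails for $\mathcal{F}=\mathcal{G}$.

\textup{(II)} For some $c>0$, \eqref{eq:G1} holds for every piecewise continuous $\mathcal{F}$ with $|\mathcal{F}(\alpha)|\ll\exp(c|\alpha|^{3/2})$. Moreover, $\mathcal{E}_{1}(x)\ll x^{2}(\log x)^{2/3}$ for $x\geq2$.
\end{thm}
\noindent
\textbf{Remark.} Three natural statements are not proved here. First, for $H=X$ one expects \eqref{eq:T2} without the $O$-term for $V\leq(\kappa_{\pm}-\epsilon)\log\log X$. Second, one expects \eqref{eq:G1} for $\mathcal{F}(\alpha)=\exp(e^{c|\alpha|})$. Since $N_{1}$ is monotone, this would imply $\mathcal{E}_{1}(x)\ll x^{2}\log\log x$. Third, we do not decide whether $\mathcal{P}_{1}$ is entire.

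\medskip\noindent
\textbf{Notation and conventions.} The letters $c,C$ denote positive absolute constants which may change from line to line. We write $e(t)=e^{2\pi it}$, $\tau$ for the divisor function, and $r_{2}(n)$ for the number of representations of $n$ as a sum of two squares. Let $\mathscr{M}$ be the set of square-free $m$ with $r_{2}(m)>0$, and put
\[
\phi_{m}(t)=-\frac{\sqrt2}{\pi}\sum_{k=1}^{\infty}\frac{r_{2}(mk^{2})}{mk^{2}}\cos(2\pi kt),\qquad\bY=\sum_{m\in\mathscr{M}}\phi_{m}(\theta_{m}),
\]
where the $\theta_{m}$ are independent and uniform on $[0,1]$. By \cite[Proposition 3]{G2}, $\mathcal{P}_{1}$ is the density of $\bY$. Sums over $m$ run over $\mathscr{M}$. We use freely the linear independence over $\mathbb{Q}$ of the square roots of the square-free integers.

\section{The complete Vorono\"{\i}-type series}
\noindent
In this section we pass from the truncated expansion of \cite{G2} to a convergent series.
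\begin{prop}\label{P1}
The series
\[
G(x)=-\frac{\sqrt2}{\pi}\sum_{n=1}^{\infty}\frac{r_{2}(n)}{n}\cos(2\pi\sqrt n\,x)
\]
converges locally uniformly on $(0,\infty)$. As $x\to\infty$ we have $\hE(x)=G(x)+o(1)$ and $G(x)\ll(\log x)^{2/3}$. For $0<x\leq2$,
\begin{equation}\label{eq:origin}
G(x)=-2\sqrt2\log(1/x)+O(1).
\end{equation}
\end{prop}

\subsection{An exponential sum}
We use the following special case of \cite[Theorem 1]{Ka}, which rests on Vinogradov's method.
\begin{KT}
Let $N,P,k$ be integers with $P\geq1$ and $k\geq2$, and let $\mathcal{J}\subset\{2,\dots,k\}$ satisfy $|\mathcal{J}|\geq k/22$. Let $f\in C^{k+1}[N,N+P]$ be real, and suppose that throughout this interval
\[
\frac{|f^{(k+1)}|}{(k+1)!}\leq P^{-0.9(k+1)},\qquad P^{-0.8j}\leq\frac{|f^{(j)}|}{j!}\leq P^{-0.4j}\quad(j\in\mathcal{J}).
\]
Then $\sum_{N\leq b<N+P}e(f(b))\ll P^{1-c/k^{2}}$, with absolute constants.
\end{KT}

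\begin{lemma}\label{L1}
For $x>0$ and $2\leq R\leq R'\leq2R$,
\[
\sum_{R<\sqrt n\leq R'}\frac{r_{2}(n)}{n}e(\sqrt n\,x)\ll\frac{1}{1+Rx}+\exp\Big(-c\frac{\log^{3}R}{\log^{2}(R+x)}\Big).
\]
\end{lemma}
\begin{proof}
We may take $R$ large, and by partial summation we may replace $1/n$ by $R^{-2}$. Gauss's bound $\sum_{n\leq u}r_{2}(n)=\pi u+O(\sqrt u)$ gives
\[
\sum_{R<\sqrt n\leq R'}r_{2}(n)e(\sqrt n\,x)=2\pi\int_{R}^{R'}u\,e(ux)\,du+O\big(R(1+Rx)\big),
\]
which suffices if $x\leq R^{-1/2}$. Otherwise write $Rx=R^{\lambda}$ with $\lambda>1/2$. It is enough to bound the last sum by $O(R^{2-c/\lambda^{2}})$, so we may assume $\lambda^{2}\leq\log R$.

Write $n=a^{2}+b^{2}$. For fixed $a$ put $\varrho=\sqrt{a^{2}+t^{2}}$ and $f(t)=x\varrho$. Then
\[
\frac{f^{(j)}(t)}{j!}=x\varrho^{1-j}p_{j}(t/\varrho),\qquad\text{where}\quad\sqrt{1+2uz+z^{2}}=\sum_{j\geq0}p_{j}(u)z^{j}.
\]
The polynomial $p_{j}$ has degree $j$, and its leading coefficient $2^{j}\binom{1/2}{j}$ has modulus at least $1/2$. Factoring the quadratic gives $|p_{j}|\leq\big(\sum_{i}|\binom{1/2}{i}|\big)^{2}=4$ on $[-1,1]$.

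Take $k=\lceil20\lambda\rceil$, $\mathcal{J}=\mathbb{Z}\cap[2\lambda,4\lambda]$ and $P=\lfloor R^{0.98}\rfloor$. Cut each vertical lattice line into segments of length $P$. Discard a segment if it leaves the annulus $R<\varrho\leq R'$, or if $t/\varrho$ comes within $R^{-0.01}$ of a complex zero of some $p_{j}$ with $j\in\mathcal{J}$. Now $t/\varrho$ is the sine of the polar angle, and it varies by $O(R^{-0.02})$ along a segment. So we have discarded $O(RP+\lambda^{2}R^{1.995})$ points of the annulus. On the remaining segments,
\[
2^{-j}R^{-0.76j}\leq\frac{|f^{(j)}|}{j!}\leq4R^{-j/2}\quad(j\in\mathcal{J}),\qquad\frac{|f^{(k+1)}|}{(k+1)!}\leq4R^{-0.95(k+1)}.
\]
Karatsuba's estimate applies to each of them, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
For $j\geq1$ and real $x$, Lemma \ref{L1} gives
\begin{equation}\label{eq:W}
W_{j}(x):=\sum_{2^{j}<\sqrt n\leq2^{j+1}}\frac{r_{2}(n)}{n}e(\sqrt n\,x)\ll\frac{1}{1+2^{j}|x|}+e^{-cj}+\exp\Big(-\frac{cj^{3}}{\log^{2}(|x|+2)}\Big),
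\end{equation}
and the same bound holds for initial parts of $W_{j}$. Summing over $j$ proves the convergence and the bound $G(x)\ll(\log x)^{2/3}$. If $x\leq2$, the terms with $\sqrt n>4/x$ contribute $O(1)$. In the other terms the cosine is $1+O(\sqrt n\,x)$, and \eqref{eq:origin} follows.

For large $x$, the terms with $n>x^{2}$ contribute $O(x^{-c})$ by Lemma \ref{L1}. Hence \cite[Proposition 1]{G2} takes the form
\[
\hE(x)=G(x)-\frac{2}{x^{2}}\sum_{a^{2}+b^{2}\leq x^{2}}\psi\big(x^{2}g(a/x,b/x)\big)+o(1),
\]
where $\psi(t)=\{t\}-1/2$ and $g(u,v)=\sqrt{1-(u^{2}+v^{2})^{2}}$. The function $\partial_{v}^{3}g$ is real analytic in the open unit disc and is not identically zero. So, apart from a set of arbitrarily small area, the disc is a finite union of closed squares on which $\partial_{v}^{3}g\neq0$. Fix such a square and an integer $h\neq0$. Van der Corput's third derivative test gives $\sum_{b}e(hx^{2}g(a/x,b/x))\ll x^{5/6}$ on each vertical line of the dilated square. By Weyl's criterion the numbers $x^{2}g(a/x,b/x)$ become equidistributed modulo $1$, so the $\psi$-sum is $o(x^{2})$.\qed

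\section{The tails of the probability density}
\noindent
Fix a sign. The function
\[
M(z)=\mathbb{E}\,e^{\pm z\bY}=\prod_{m}\int_{0}^{1}e^{\pm z\phi_{m}(t)}\,dt
\]
is entire by \cite[Proposition 3]{G2}. Put $K(s)=\log M(s)$ for real $s$. We use the saddle point method, as Granville and Soundararajan \cite{GS} did for $L(1,\chi_{d})$.
\begin{prop}\label{P2}
\textup{(I)} With $C_{0}$ and $C_{\pm}$ as in \eqref{eq:C0} and \eqref{eq:Cpm}, as $s\to\infty$,
\[
K'(s)=\kappa_{\pm}\big(\log s+\log2\cdot\log\log s+C_{0}+C_{\pm}\big)+o(1),\qquad K''(s)\sim\kappa_{\pm}/s.
\]
\textup{(II)} $\mathcal{P}_{1}$ is positive on $\mathbb{R}$ and holomorphic in a strip $|\Im\alpha|<c$.

\noindent\textup{(III)} For large $\alpha$, let $s$ be the solution of $K'(s)=\alpha$. Then
\[
(\mp1)^{j}\mathcal{P}_{1}^{(j)}(\pm\alpha)=\frac{s^{j}e^{K(s)-s\alpha}}{\sqrt{2\pi K''(s)}}\big(1+O_{j}(s^{-1/2})\big).
\]
\end{prop}

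\subsection{Amplitudes and shapes}
Let $\mathscr{S}$ be the space of all sets of primes $p\equiv1\ (4)$, with the product topology. For $S\in\mathscr{S}$, let $h_{S}$ be the multiplicative function whose value at $p^{l}$, $l\geq1$, is $1$ if $p\in S$, is $2$ for the other primes $p\equiv1\ (4)$, and is $0$ for all remaining primes. Put
\[
\beta(t)=-\frac{6}{\pi^{2}}\sum_{k\geq1}\frac{\cos2\pi kt}{k^{2}}=6\{t\}(1-\{t\})-1,\qquad
\Psi_{S}(t)=\frac{\sum_{d}h_{S}(d)d^{-2}\beta(dt)}{\sum_{d}h_{S}(d)d^{-2}}.
\]
If $S(m)$ is the set of odd prime factors of $m\in\mathscr{M}$, then $r_{2}(mk^{2})=r_{2}(m)\sum_{d\mid k}h_{S(m)}(d)$. Hence
\[
\phi_{m}=a_{m}\Psi_{S(m)},\qquad a_{m}=\frac{\sqrt2\pi}{6}\,\frac{r_{2}(m)}{m}\sum_{d}\frac{h_{S(m)}(d)}{d^{2}}=a_{1}\prod_{p\mid m}g_{p},
\]
where $g_{2}=1/2$ and $g_{p}=2p/(p^{2}+1)$ for $p\equiv1\ (4)$. In particular $a_{m}\asymp r_{2}(m)/m$.

Each $\Psi_{S}$ has mean zero, and its first Fourier coefficient is bounded away from zero. The map $S\mapsto\Psi_{S}$ is continuous in the supremum norm. Since $h_{S}\leq\tau$,
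\begin{equation}\label{eq:hol}
\Psi_{S}(t)-\Psi_{S}(t')\ll|t-t'|^{1/2}.
\end{equation}
As $h_{S}$ is non-negative and supported on odd integers, $\Psi_{S}$ has its minimum $-1$ at $t=0$ and its maximum $1/2$ at $t=1/2$. Thus
\begin{equation}\label{eq:max}
\mu_{\pm}:=\max_{t}\pm\Psi_{S}(t)=\kappa_{\pm}/\sqrt2\qquad\text{for every }S.
\end{equation}
Also, uniformly for real $x$ and $Y\geq1$,
\begin{equation}\label{eq:head}
-\frac{\sqrt2}{\pi}\sum_{n\leq Y}\frac{r_{2}(n)}{n}\cos(2\pi\sqrt n\,x)=\sum_{m\leq Y}\phi_{m}(\sqrt m\,x)+O(1),
\end{equation}
since the difference is $\ll\sum_{k}\tau(k^{2})k^{-2}\sum_{Y/k^{2}<m\leq Y}r_{2}(m)/m\ll1$. Taking $x=0$ gives
\begin{equation}\label{eq:suma}
\sum_{m\leq Y}a_{m}=\sqrt2\log Y+O(1).
\end{equation}

We now order the integers $m$ by the size of $a_{m}$. Counting problems of this kind were treated by Balasubramanian and Ramachandra \cite{BR}, and Lamzouri \cite{La2} applied them to the divisor and circle problems. Here the following Tauberian theorem is enough (see \cite{DV}).
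\begin{IK}
Let $f\in L^{1}_{\mathrm{loc}}[0,\infty)$ be slowly decreasing. Suppose that its Laplace transform converges for $\Re z>0$ and has a limit in $L^{1}_{\mathrm{loc}}(i\mathbb{R})$ as $\Re z\downarrow0$. Then $f(y)\to0$ as $y\to\infty$.
\end{IK}
\noindent
Let $\varpi$ be the probability measure on $\mathscr{S}$ under which the events $p\in S$ are independent, with probabilities $2p/(p+1)^{2}$. With $\gamma$ denoting Euler's constant, set
\begin{equation}\label{eq:C0}
C_{0}=\gamma\log2+\lim_{z\downarrow0}\Big(\frac{1}{\sqrt2}\sum_{m}a_{m}^{1+z}-\frac1z+\log2\cdot\log z\Big).
\end{equation}

\begin{lemma}\label{L2}
The limit in \eqref{eq:C0} exists, and as $s\to\infty$,
\begin{equation}\label{eq:Sig}
\Sigma(s):=\sum_{a_{m}\geq1/s}a_{m}=\sqrt2\big(\log s+\log2\cdot\log\log s+C_{0}\big)+o(1).
\end{equation}
If $f(u,S)\ll\min(u,1/u)^{1/2}$ is continuous on $(0,\infty)\times\mathscr{S}$ away from $u=1$, then
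\begin{equation}\label{eq:vague}
\lim_{s\to\infty}\sum_{m}a_{m}f\big(sa_{m},S(m)\big)=\sqrt2\int_{\mathscr{S}}\int_{0}^{\infty}f(u,S)\,\frac{du}{u}\,d\varpi(S).
\end{equation}
\end{lemma}
\begin{proof}
Comparing Euler products, we find
\[
\mathcal{D}(z):=\sum_{m}a_{m}^{1+z}=a_{1}^{1+z}\prod_{p\not\equiv3\,(4)}\big(1+g_{p}^{1+z}\big)=U(z)\,\zeta_{\mathbb{Q}(i)}(1+z)^{2^{z}},
\]
with $U$ holomorphic for $\Re z>-1/2$. The Dedekind zeta function has no zero with real part at least $1$. So $\mathcal{D}$ is continuous for $\Re z\geq0$, $z\neq0$, and near the origin
\[
\mathcal{D}(z)=\sqrt2\Big(\frac1z-\log2\cdot\log z+C_{0}-\gamma\log2\Big)+O\big(|z|\log^{2}|z|\big).
\]
Here we expanded $z^{-2^{z}}$, and read off the leading coefficient from \eqref{eq:suma}.

The Laplace transform of $\Sigma(e^{y})$ differs from $\mathcal{D}(z)/z$ by an entire function, and that of $\log y$ is $-(\log z+\gamma)/z$. Hence the transform of
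\[
\Sigma(e^{y})-\sqrt2(y+\log2\cdot\log y+C_{0})
\]
is continuous for $\Re z\geq0$, $z\neq0$, and is $O(\log^{2}|z|)$ near $0$. The displayed function is slowly decreasing because $\Sigma$ is non-decreasing. This proves \eqref{eq:Sig}.

Now restrict $S(m)$ to a cylinder set $\mathscr{C}$, by prescribing whether each of finitely many primes divides $m$. This multiplies $\mathcal{D}$ by a function which is holomorphic for $\Re z>-1/2$ and equals $\varpi(\mathscr{C})$ at $0$. The same argument shows that the restricted sum satisfies $\Sigma_{\mathscr{C}}(\lambda s)-\Sigma_{\mathscr{C}}(s)\to\sqrt2\,\varpi(\mathscr{C})\log\lambda$ for each $\lambda>0$. This gives \eqref{eq:vague} when $f$ has compact support. The general case follows, since $\Sigma(2s)-\Sigma(s)\ll1$ for all $s>0$.
\end{proof}
\noindent
Since $\Sigma(2s)-\Sigma(s)\to\sqrt2\log2$, dyadic summation gives, for $s\geq1$,
\begin{equation}\label{eq:count}
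\big|\{m:a_{m}\geq1/s\}\big|\asymp s,\qquad\sum_{a_{m}\leq1/s}a_{m}^{2}\asymp1/s.
\end{equation}

\subsection{Proof of Proposition \ref{P2}}
(I) Let $k_{S}(u)=\log\int_{0}^{1}e^{\pm u\Psi_{S}(t)}dt$, so that $K(s)=\sum_{m}k_{S(m)}(sa_{m})$. Under the tilted probability measure $e^{\pm u\Psi_{S}(t)-k_{S}(u)}dt$, the function $\pm\Psi_{S}$ has mean $k_{S}'(u)$ and variance $k_{S}''(u)$. Let $\ell_{S}(u)$ be its third absolute central moment. For $0\leq u\leq1$ we have $k_{S}'(u)\ll u$ and $k_{S}''(u),\ell_{S}(u)\ll1$.

For $u\geq1$, \eqref{eq:hol} and \eqref{eq:max} give $e^{k_{S}(u)}\gg u^{-2}e^{u\mu_{\pm}}$. So the event $\mu_{\pm}\mp\Psi_{S}>6u^{-1}\log2u$ has tilted probability $O(u^{-4})$, and
\[
0\leq\mu_{\pm}-k_{S}'(u)\ll\frac{\log2u}{u},\qquad k_{S}''(u)\ll\frac{\log^{2}2u}{u^{2}},\qquad\ell_{S}(u)\ll\frac{\log^{3}2u}{u^{3}}.
\]
We may therefore define
\begin{equation}\label{eq:Cpm}
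C_{\pm}=\int_{\mathscr{S}}\int_{0}^{\infty}\Big(\frac{k_{S}'(u)}{\mu_{\pm}}-\mathbf{1}_{u\geq1}\Big)\frac{du}{u}\,d\varpi(S).
\end{equation}
Applying \eqref{eq:vague} to $f=k_{S}'(u)-\mu_{\pm}\mathbf{1}_{u\geq1}$ gives $K'(s)-\mu_{\pm}\Sigma(s)\to\kappa_{\pm}C_{\pm}$. Applying it to $f=uk_{S}''(u)$ gives $sK''(s)\to\kappa_{\pm}$. With \eqref{eq:Sig} this proves (I). Dyadic summation also gives
\begin{equation}\label{eq:third}
\sum_{m}a_{m}^{3}\,\ell_{S(m)}(sa_{m})\ll s^{-2}.
\end{equation}

(II) Let $s\geq0$ and $t\in\mathbb{R}$. The quotient $M(s+it)/M(s)$ is the product of the characteristic functions of the tilted variables $Z_{m}=\pm\phi_{m}$. Suppose that $a_{m}\leq(1+s+|t|)^{-1}$, and let $Z_{m}'$ be an independent copy of $Z_{m}$. The tilted density is $\asymp1$, so $\operatorname{Var}Z_{m}\gg a_{m}^{2}$. Also $|t(Z_{m}-Z_{m}')|\leq3/2$. Thus
\[
|\mathbb{E}\,e^{itZ_{m}}|^{2}=\mathbb{E}\cos t(Z_{m}-Z_{m}')\leq1-ct^{2}a_{m}^{2}.
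\]
Bounding the other factors by $1$ and using \eqref{eq:count}, we obtain
\begin{equation}\label{eq:char}
|M(s+it)|\leq M(s)\exp\Big(-\frac{ct^{2}}{1+s+|t|}\Big).
\end{equation}
With $s=0$, Fourier inversion shows that $\mathcal{P}_{1}$ is holomorphic in a strip. In the same way $\bY-\phi_{1}(\theta_{1})$ has a real analytic density $q$. The zeros of $q$ are isolated, and $\phi_{1}$ is continuous and non-constant. Hence $\mathcal{P}_{1}(\alpha)=\int_{0}^{1}q(\alpha-\phi_{1}(t))\,dt>0$.

(III) By \eqref{eq:char} we may move the inversion integral to $\Re z=s$. This gives
\[
(\mp1)^{j}\mathcal{P}_{1}^{(j)}(\pm\alpha)=\frac{s^{j}e^{K(s)-s\alpha}}{2\pi}\int_{-\infty}^{\infty}\Big(1+\frac{it}{s}\Big)^{j}\chi(t)\,dt,
\]
where $\chi$ is the characteristic function of $\sum_{m}(Z_{m}-\mathbb{E}Z_{m})$. This sum has variance $K''(s)\asymp1/s$. By \eqref{eq:third} and Esseen's inequality for characteristic functions \cite[Chapter V, Lemma 1]{Pe}, applied to the partial sums,
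\[
\chi(t)=e^{-K''(s)t^{2}/2}+O\big(s^{-2}|t|^{3}e^{-K''(s)t^{2}/3}\big)\qquad(|t|\leq cs).
\]
By \eqref{eq:char}, the range $|t|>cs$ contributes an amount exponentially small in $s$. Integration proves (III).\qed

\section{Simultaneously small combinations of square roots}
\noindent
This section contains the Diophantine input for Theorem \ref{T2}.
\begin{prop}\label{P3}
Let $B\geq2$, and let $m_{1},\dots,m_{n}\leq B$ be distinct square-free positive integers. Suppose that there are $t\geq1$ linearly independent vectors $k\in\mathbb{Z}^{n}$ with
\[
\max_{i}|k_{i}|\leq B,\qquad\Big|\sum_{i}k_{i}\sqrt{m_{i}}\Big|\leq e^{-\Theta}.
\]
Then $\Theta\leq(2n)^{Cn/t}\log B$.
\end{prop}
\noindent
The gain from having many forms is familiar from the theory of simultaneous linear forms in logarithms \cite{PW}. Our proof is an interpolation determinant argument in the manner of Laurent. The determinant is a rational integer, so the degree of $\mathbb{Q}(\sqrt{m_{1}},\dots,\sqrt{m_{n}})$ does not enter. We need the case of the group $\mathbb{C}^{d}$ of Philippon's theorem \cite[Th\'eor\`eme 2.1]{Ph}. Estimates of this type go back to Masser.
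\begin{ZE}
Let $\mathcal{A}\subset\mathbb{C}^{d}$ be a finite set containing $0$. Suppose that a non-zero polynomial of degree at most $D$ vanishes on the $d$-fold sum $\mathcal{A}+\dots+\mathcal{A}$. Then there is a linear subspace $E\neq\mathbb{C}^{d}$ such that the image of $\mathcal{A}$ in $\mathbb{C}^{d}/E$ has at most $D^{d-\dim E}$ elements.
\end{ZE}

\begin{proof}[Proof of Proposition \ref{P3}]
We write $\Delta$ for any quantity of the form $(nB)^{O(n)}$.

\textbf{Step 1. A rational subspace.} Let $U\subset\mathbb{R}^{n}$ be defined by the $t$ equations $\sum_{i}k_{i}m_{i}z_{i}=0$. By Cramer's rule, $U$ has a basis of integer vectors with entries at most $\Delta$. The point $(m_{i}^{-1/2})_{i}$ satisfies the equations up to $e^{-\Theta}$. So, again by Cramer's rule, there is $u\in U$ with
\[
|\sqrt{m_{i}}\,u_{i}-1|\leq\Delta e^{-\Theta}\qquad(1\leq i\leq n).
\]
We may assume that the right side is at most $1/2$, as otherwise we are done. Then every $u_{i}$ is non-zero.

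For non-empty $\mathcal{I}\subset\{1,\dots,n\}$, let $d(\mathcal{I})\geq1$ be the dimension of the projection of $U$ to $\mathbb{R}^{\mathcal{I}}$. Choose $\mathcal{I}$ to maximize $\vartheta=|\mathcal{I}|/d(\mathcal{I})$, and put $d=d(\mathcal{I})$. Then $\vartheta\geq n/(n-t)$, so $0<1/(\vartheta-1)\leq n/t$.

Pick $d$ of the basis vectors of $U$ whose projections to $\mathbb{R}^{\mathcal{I}}$ are independent. For $i\in\mathcal{I}$, let $v_{i}\in\mathbb{Z}^{d}$ list their $i$-th coordinates. There is $w\in\mathbb{R}^{d}$ with $w\cdot v_{i}=u_{i}$ for all $i\in\mathcal{I}$. The vectors $y_{i}=\sqrt{m_{i}}\,v_{i}$ satisfy
\begin{equation}\label{eq:y}
|y_{i}|\leq\Delta,\qquad|w\cdot y_{i}-1|\leq\min(\Delta e^{-\Theta},1/2).
\end{equation}
For $\mathcal{I}'\subset\mathcal{I}$ the family $(v_{i})_{i\in\mathcal{I}'}$ has rank $d(\mathcal{I}')$. By maximality, a subspace $E\subset\mathbb{C}^{d}$ therefore contains $v_{i}$ for at most $\vartheta\dim E$ indices $i$.

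\textbf{Step 2. Ranks in subspaces.} The group $\Gamma=\sum_{i\in\mathcal{I}}\mathbb{Z}y_{i}$ has rank $|\mathcal{I}|=\vartheta d$. We claim that
\[
f(E):=\operatorname{rank}(\Gamma\cap E)-\vartheta\dim E\leq0
\]
for every subspace $E\subset\mathbb{C}^{d}$. We have $f(E+E')+f(E\cap E')\geq f(E)+f(E')$, so there is a unique smallest subspace $E_{0}$ maximizing $f$. It is spanned by $\Gamma\cap E_{0}$. Every automorphism of $\mathbb{Q}(\sqrt{m_{1}},\dots,\sqrt{m_{n}})$ sends $y_{i}$ to $\pm y_{i}$. It therefore preserves $\Gamma$, and by uniqueness it preserves $E_{0}$. Thus $E_{0}$ is defined over $\mathbb{Q}$.

Suppose that $\sum_{i}\lambda_{i}y_{i}\in E_{0}$ with $\lambda_{i}\in\mathbb{Z}$. Apply the rational linear forms that vanish on $E_{0}$. The independence of the $\sqrt{m_{i}}$ shows that $\lambda_{i}v_{i}\in E_{0}$ for each $i$. Step 1 now gives $f(E_{0})\leq0$, as claimed. Consequently the image of $\Gamma$ in any quotient $\mathbb{C}^{d}/E$ has rank at least $\vartheta(d-\dim E)$.

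\textbf{Step 3. A positive integer.} Put
\[
L=\big\lceil(6n^{3})^{1/(\vartheta-1)}\big\rceil,\qquad J=n^{2}L,\qquad D=2d(2J+1)\leq6n^{3}L\leq L^{\vartheta}.
\]
Let $\mathcal{A}$ and $\Xi$ consist of the integer combinations $\sum_{i}\lambda_{i}y_{i}$ with all $|\lambda_{i}|\leq L$ and all $|\lambda_{i}|\leq dL$, respectively. By Step 2, the image of $\mathcal{A}$ in $\mathbb{C}^{d}/E$ has at least $(2L+1)^{\vartheta(d-\dim E)}$ elements. By the zero estimate, no non-zero polynomial of degree at most $D$ vanishes on $\Xi$.

Let $\mathscr{V}_{D}$ be the space of real polynomials in $d$ variables of degree at most $D$, with the monomials as an orthonormal basis. Put $N=\dim\mathscr{V}_{D}\leq(d+1)^{D}$. The quadratic form
\[
q(P)=\sum_{\xi\in\Xi}P(\xi)^{2}
\]
is positive definite on $\mathscr{V}_{D}$. The set $\Xi$ is Galois stable and its points have algebraic integer coordinates. Hence the matrix of $q$ has entries in $\mathbb{Z}$, and $\det q\geq1$.

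\textbf{Step 4. An upper bound.} Write $\Lambda$ for any quantity of the form $(nBL)^{O(nD)}$. All eigenvalues of $q$ are at most $\Lambda$. By \eqref{eq:y}, the polynomial
\[
\Pi(\xi)=\prod_{|j|\leq J}(w\cdot\xi-j)
\]
satisfies $|\Pi|\leq\Lambda e^{-\Theta}$ on $\Xi$, the small factor being the one with $j=\sum_{i}\lambda_{i}$. Its linear part is $\pm J!^{2}\,w\cdot\xi$, and $|w|\geq1/\Lambda$ by \eqref{eq:y}.

Let $P\in\mathscr{V}_{D-2J-1}$. Gelfond's inequality for the largest coefficient of a product states that $\|\Pi\|_{\infty}\|P\|_{\infty}\leq e^{dD}\|\Pi P\|_{\infty}$. So $\|P\|\leq\Lambda\|\Pi P\|$, and
\[
q(\Pi P)\leq\Lambda e^{-2\Theta}\|\Pi P\|^{2}.
\]
The polynomials $\Pi P$ form a subspace of dimension
\[
N\prod_{a=1}^{d}\Big(1-\frac{2J+1}{D+a}\Big)\geq N\Big(1-\frac{1}{2d}\Big)^{d}\geq\frac N2.
\]
By the min-max principle, at least $N/2$ eigenvalues of $q$ are at most $\Lambda e^{-2\Theta}$. Therefore $1\leq\det q\leq\Lambda^{N}e^{-N\Theta}$, that is, $\Theta\ll nD\log(nBL)$. Since $L,D\leq(2n)^{O(n/t)}$, the proposition follows.
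\end{proof}

\section{Comparison with the random series}
\noindent
We now compare the distribution of $G$ on an arbitrary interval with that of $\bY$.
\begin{prop}\label{P4}
There are absolute constants $c,C>0$ with the following property. Let $I\subset(0,\infty)$ be an interval of length $H$, let $Q$ be an integer with $C\leq Q\leq(\log H)^{c}$, and put
\[
\delta=C\Big(\frac{\log^{2}Q}{\log\log H}+\frac1Q\Big).
\]
Then for every real $V$,
\[
\PP(\pm\bY>V+\delta)-e^{-Q}\leq\PP_{I}(\pm G>V)\leq\PP(\pm\bY>V-\delta)+e^{-Q}.
\]
\end{prop}

\subsection{Free sets of frequencies}
Enumerate $\mathscr{M}$ as $m_{1},m_{2},\dots$ so that $b_{\nu}=a_{m_{\nu}}$ is non-increasing. By \eqref{eq:count}, $b_{\nu}\asymp1/\nu$. Since $1/m\ll a_{m}\ll m^{-1/2}$, we have $\nu\ll m_{\nu}\ll\nu^{2}$. For a finite set $A$ of indices write
\[
F_{A}(x)=\sum_{\nu\in A}\phi_{m_{\nu}}(\sqrt{m_{\nu}}\,x),\qquad\bF_{A}=\sum_{\nu\in A}\phi_{m_{\nu}}(\theta_{m_{\nu}}).
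\]
The mean value theorem of Montgomery and Vaughan \cite{MV} bounds the integral of $|\sum_{l}c_{l}e(\sqrt l\,x)|^{2}$ over any unit interval by $O(\sum_{l}|c_{l}|^{2}\sqrt l)$. With Fatou's lemma this gives, uniformly in $X\geq0$,
\begin{equation}\label{eq:ms}
\int_{X}^{X+1}\big|G-F_{[1,N]}\big|^{2}\,dx\ll\sum_{l\geq cN}\frac{r_{2}(l)^{2}}{l^{3/2}}\ll N^{-1/3}.
\end{equation}

For the rest of this section $Q$ is large, $Q^{11}\leq\log H$, and
\[
n=Q^{8},\qquad N=n\lceil e^{10Q}\rceil,\qquad B=\lceil e^{Q^{2}}\rceil.
\]
Then $m_{\nu}\leq B$ for $\nu\leq N$. A \emph{relation} is a non-zero integer vector $(k_{\nu})$ with $|k_{\nu}|\leq B$ and $|\sum_{\nu}k_{\nu}\sqrt{m_{\nu}}|\leq H^{-1/2}$. A set of indices is \emph{free} if it supports no relation.

\begin{lemma}\label{L3}
Let $A$ be free, with $|A|\leq n$. For every real $v$,
\[
\PP_{I}(\pm F_{A}>v+1/N)\leq\PP(\pm\bF_{A}>v)+e^{-Q^{2}/3}.
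\]
The same holds with $(\PP_{I},F_{A})$ and $(\PP,\bF_{A})$ interchanged.
\end{lemma}
\begin{proof}
Let $\omega$ be $0$ on $(-\infty,v]$, $1$ on $[v+1/N,\infty)$, and linear in between. Regard $\omega(\pm\bF_{A})$ as a function on the torus $(\mathbb{R}/\mathbb{Z})^{A}$. By \eqref{eq:hol}, its Fej\'er mean of degree $B$ in each variable approximates it uniformly within $O(nNB^{-1/2})$. This mean has at most $(2B+1)^{n}\leq H^{1/4}$ Fourier coefficients, each of modulus at most $1$. Since $A$ is free, each non-trivial character that occurs has average $O(H^{-1/2})$ along $(\sqrt{m_{\nu}}\,x)_{\nu\in A}$, $x\in I$. So the averages of $\omega(\pm F_{A})$ and $\omega(\pm\bF_{A})$ differ by $O(nNB^{-1/2}+H^{-1/4})$, which is less than $e^{-Q^{2}/3}$.
\end{proof}

\subsection{Proof of Proposition \ref{P4}}
Let $A\subset[1,N]$ with $|A|\leq n$. Let $A^{*}$ be the set of indices which occur as the largest element in the support of a relation supported on $A$. Then $A\setminus A^{*}$ is free. Relations with distinct largest indices are linearly independent. So Proposition \ref{P3}, with $t=|A^{*}|$ and $\Theta=\frac12\log H$, gives
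\begin{equation}\label{eq:eta}
|A^{*}|\leq\eta|A|,\qquad\eta=\frac{C\log Q}{\log\log H}.
\end{equation}
We take $c$ so small that $\eta\leq1/2$, and treat three ranges of $\nu$.

\textbf{Case 1.} $\nu\leq n$. Put $A_{0}=[1,n]\setminus[1,n]^{*}$. Applied to initial segments, \eqref{eq:eta} shows that $[1,n]^{*}$ has at most $\eta l$ elements up to $l$, for each $l\leq n$. Since $b_{\nu}\ll1/\nu$, the indices in $[1,n]^{*}$ contribute $O(\eta\log n)$ to both $G$ and $\bY$, at every point.

\textbf{Case 2.} $n<\nu\leq N$. By repeated use of \eqref{eq:eta}, each block $(jn,(j+1)n]$ with $1\leq j<N/n$ is a disjoint union of $O(\log n)$ free sets $A$. For each of them Hoeffding's inequality gives
\[
\PP\big(|\bF_{A}|>Q\sqrt n\,b_{jn}\big)\leq2e^{-Q^{2}/2},
\]
and Lemma \ref{L3} transfers this to $F_{A}$. There are at most $N$ such sets. So, outside events of probability $O(Ne^{-Q^{2}/3})$, both $F_{(n,N]}$ and $\bF_{(n,N]}$ are
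\[
\ll\log n\sum_{j<N/n}\Big(\frac{Q}{j\sqrt n}+\frac1N\Big)\ll\frac1Q.
\]

\textbf{Case 3.} $\nu>N$. We use Chebyshev's inequality, with \eqref{eq:ms} and the bound $\sum_{\nu>N}b_{\nu}^{2}\ll1/N$. It shows that $|G-F_{[1,N]}|$ and $|\bY-\bF_{[1,N]}|$ are at most $1/Q$ outside events of probability $O(Q^{2}N^{-1/3})$.

Altogether, outside events of probability $O(e^{-2Q})$,
\[
G=F_{A_{0}}+O(\eta\log n+1/Q),\qquad\bY=\bF_{A_{0}}+O(\eta\log n+1/Q).
\]
Lemma \ref{L3}, applied to the free set $A_{0}$, completes the proof.\qed

\section{Large value estimates}
\noindent
To treat unbounded test functions we need bounds that hold at every height.
\begin{prop}\label{P5}
Uniformly for $V\geq0$ and $X\geq2$,
\begin{align}
\PP_{[X,X+1]}(\pm G>V)&\ll e^{-V/(2\kappa_{\pm})},\label{eq:loc}\\
\PP_{[X,2X]}(|G|>V)&\ll\exp(-cV^{3/2}).\label{eq:glob}
\end{align}
\end{prop}
\begin{proof}
We may take $V$ large. We use the Hal\'asz--Montgomery method \cite{Mo}. Let $F(x)=\sum_{l}c_{l}e(\sqrt l\,x)$ be a finite sum with $c_{l}\geq0$, and suppose that $|F|\geq\lambda>0$ on a bounded set $E$ of measure $|E|$. Write $\int_{E}|F|=\sum_{l}c_{l}\int_{E}\sigma(x)e(\sqrt l\,x)\,dx$ with $|\sigma|=1$. The Cauchy--Schwarz inequality with weights $c_{l}$ gives
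\begin{equation}\label{eq:HM}
\lambda^{2}|E|^{2}\leq F(0)\int_{E}\int_{E}|F(x-y)|\,dx\,dy.
\end{equation}
Also, by \eqref{eq:max}, \eqref{eq:head} and \eqref{eq:suma}, for every integer $J\geq1$,
\begin{equation}\label{eq:split}
\pm G(x)\leq2\kappa_{\pm}J\log2+O(1)+\Big|\sum_{j\geq J}W_{j}(x)\Big|.
\end{equation}

To prove \eqref{eq:loc}, fix a small $\epsilon\in(0,1/8)$ and take $J=\lfloor(V-C)/(2\kappa_{\pm}\log2)\rfloor$. If $C$ is large enough, then $\pm G(x)>V$ forces $|W_{j}(x)|\geq\lambda_{j}:=2^{-\epsilon(j-J)}$ for some $j\geq J$. Let $E\subset[X,X+1]$ be the set where this holds for a given $j$. By \eqref{eq:W}, $W_{j}(0)\ll1$, and $W_{j}(h)\ll(2^{j}|h|)^{-1/2}+e^{-cj}$ for $|h|\leq1$. So \eqref{eq:HM} gives
\[
\lambda_{j}^{2}|E|^{2}\ll2^{-j/2}|E|^{3/2}+e^{-cj}|E|^{2}.
\]
As $\epsilon$ is small and $J$ is large, the last term can be absorbed on the left. Hence $|E|\ll2^{-j}\lambda_{j}^{-4}$. The sum of these bounds over $j\geq J$ is $O(2^{-J})$, which proves \eqref{eq:loc}.

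To prove \eqref{eq:glob}, take $J=\lfloor V/10\rfloor$ and $T=\exp(\epsilon J^{3/2})$, with a new small constant $\epsilon$. For $i\geq0$ put $\widetilde W_{i}=\sum_{2^{i}J\leq j<2^{i+1}J}W_{j}$. By \eqref{eq:split}, $|G(x)|>V$ forces $|\widetilde W_{i}(x)|\geq2^{-i}J$ for some $i$. We always have $\widetilde W_{i}\ll2^{i}J$. Once $J\geq\epsilon^{-2}$, \eqref{eq:W} gives
\[
\widetilde W_{i}(h)\ll2^{i}J\exp(-c2^{i}/\epsilon^{2})\qquad\big(2^{-2^{i}J/2}\leq|h|\leq T\big).
\]
Let $E$ be the part of an interval of length $T$ on which $|\widetilde W_{i}|\geq2^{-i}J$. By \eqref{eq:HM},
\[
16^{-i}|E|^{2}\ll2^{-2^{i}J/2}|E|+\exp(-c2^{i}/\epsilon^{2})|E|^{2}.
\]
For small $\epsilon$ the last term is absorbed, for all $i$. So $|E|\ll16^{i}2^{-2^{i}J/2}$, and the sum over $i$ is $O(1)$. Hence $\PP_{[X,2X]}(|G|>V)\ll T^{-1}+X^{-1}$. By Proposition \ref{P1} this probability vanishes unless $V\ll(\log X)^{2/3}$, and in that case $X^{-1}\leq\exp(-cV^{3/2})$.
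\end{proof}

\section{Proof of the main results: Theorems 1, 2 \& 3}
\begin{proof}[Proof of Theorem \ref{T1}]
Positivity and analyticity are part (II) of Proposition \ref{P2}. By part (I), the solution of $K'(s)=\alpha$ satisfies
\[
s\sim e^{-C_{0}-C_{\pm}}(\alpha/\kappa_{\pm})^{-\log2}e^{\alpha/\kappa_{\pm}}.
\]
The derivative of $sK'(s)-K(s)$ is $sK''(s)$, which tends to $\kappa_{\pm}$. Hence $s\alpha-K(s)\sim\kappa_{\pm}s$. Part (III) now gives \eqref{eq:T1} with
\begin{equation}\label{eq:A}
A_{\pm}=\kappa_{\pm}^{1+\log2}\,e^{-C_{0}-C_{\pm}},
\end{equation}
where $C_{0}$ and $C_{\pm}$ are defined in \eqref{eq:C0} and \eqref{eq:Cpm}. For the tail, integrate the case $j=0$ over $[\alpha,\infty)$ to get the upper bound, and over $[\alpha,\alpha+1/\alpha]$ to get the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{P4} with $Q=\lceil e^{3V}\rceil$, which is allowed if $c$ is small and $V_{0}$ is large. Since $X\geq H\to\infty$ as $V\to\infty$, Proposition \ref{P1} lets us replace $G$ by $\hE$. We obtain
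\[
\PP(\pm\bY>V+\delta')-e^{-Q}\leq\PP_{I}(\pm\hE>V)\leq\PP(\pm\bY>V-\delta')+e^{-Q},
\]
where $\delta'=o(1)+O(V^{2}/\log\log H)$. We may assume that $\delta'\leq V/10$. By Theorem \ref{T1}, both probabilities involving $\bY$ then exceed $\exp(-e^{2V})$, so the terms $e^{-Q}$ change them by a factor of at most $2$. Taking logarithms twice and using Theorem \ref{T1} gives \eqref{eq:T2}. The last assertion is the case $H=X$, $V=c\log\log X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $Q=\lfloor\log\log H\rfloor$ in Proposition \ref{P4}, and use Proposition \ref{P1}. This shows that the law of $\hE$ on $I=[X,X+H]$ converges weakly to $\mathcal{P}_{1}(\alpha)\,d\alpha$ as $H\to\infty$, uniformly in $X\geq H$. So \eqref{eq:T3} holds for bounded piecewise continuous $\mathcal{F}$.

By \eqref{eq:loc}, $\PP_{I}(\pm\hE>V)\ll e^{-V/(2\kappa_{\pm})}$ for all $V\geq0$. As $\mathcal{G}$ is monotone on each half-line, it follows that
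\[
\int_{\{\pm\hE>V\}}\mathcal{G}(\hE)\,d\PP_{I}\ll\int_{V}^{\infty}\mathcal{G}(\pm\alpha)e^{-\alpha/(2\kappa_{\pm})}\,d\alpha.
\]
Under \eqref{eq:crit} the right side tends to $0$ as $V\to\infty$, and \eqref{eq:T3} follows by truncation. The same argument, with \eqref{eq:glob} in place of \eqref{eq:loc}, proves the first assertion of (II). The second is contained in Proposition \ref{P1}.

It remains to prove the converse in (I). Let $\theta_{-}=0$ and $\theta_{+}=1/2$. By Kronecker's theorem there is a sequence $X_{l}\to\infty$ with $\sqrt m\,X_{l}\to\theta_{\pm}\pmod1$ for every $m\in\mathscr{M}$. Since $r_{2}(4n)=r_{2}(n)$, we have $\phi_{m}(t+\frac12)=\frac12\phi_{m}(2t)-\phi_{m}(t)$. By \eqref{eq:ms} and Proposition \ref{P1}, $\hE(X_{l}+t)$ therefore converges in $L^{2}(0,1)$ to
\[
G_{-}(t)=G(t)\qquad\text{or}\qquad G_{+}(t)=\tfrac12G(2t)-G(t),
\]
according to the sign. Pass to a subsequence which converges almost everywhere. By \eqref{eq:origin},
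\[
\pm G_{\pm}(t)=2\kappa_{\pm}\log(1/t)+O(1).
\]
If the integral in \eqref{eq:crit} diverges for this sign, then $\int_{0}^{1}\mathcal{G}(G_{\pm}(t))\,dt=\infty$. Fatou's lemma gives $\int_{X_{l}}^{X_{l}+1}\mathcal{G}(\hE(x))\,dx\to\infty$.
\end{proof}
\noindent
\textbf{Remark.} Fix $H\geq1$ and $V\geq1$, and let $I=[X_{l},X_{l}+H]$ with $l$ large. The last argument gives $\PP_{I}(\pm\hE>V)\gg H^{-1}e^{-V/(2\kappa_{\pm})}$, with an absolute constant. This justifies the remark following Theorem \ref{T2}.

\end{document}
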